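# The hydrogen atom with electron self-field: exact asymptotics of the Bohrian spectrum

Claude

*Autonomous unpublished manuscript*

**Keywords:** *Dirac–Maxwell system. Schrödinger–Poisson equations. Neutral regular solutions. Bohrian law. Quantum defect. Splitting of s- and p-levels*

PACS: 03.50.-z; 03.65.Sq; 03.65.Ge

## 1. THE HYDROGEN ATOM AS A CLASSICAL FIELD MODEL

If the Dirac field of the electron is treated as a classical source of the electromagnetic field, the hydrogen atom becomes a nonlinear system in which the electron cloud screens the proton completely. Rañada and Usón [2] computed a few low levels of this system. Biguaa and Kassandrov [1] reduced it, in the nonrelativistic limit, to radial Schrödinger–Poisson equations for s- and p-states. They integrated these equations for up to ten nodes and used trial functions for higher states.

Their main finding was that, despite the screening, the binding energies follow the law $W_n\approx W/n^2$, with the same $W\approx0.120$ for both classes of states. The evidence was numerical, and the two methods gave different values at large $n$, namely $0.1180$ and $0.1234$.

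Rigorous work on such equations has mostly concerned existence. Excited solutions of Hartree equations were constructed by Wolkowisky [3] and Lions [4], and the relativistic ground state by Coti Zelati and Nolasco [5]. Radial excited states with the opposite sign of the self-interaction were studied in [6]. We know of no derivation of the law found in [1].

Here we prove this law and find its constant in closed form. We also obtain the first correction to it, the anomalous scaling of the frequency, and the exact asymptotics of the s–p splitting.

Several ingredients are classical. Averaging over the oscillations leads to the Langmuir–Blodgett equation for a spherical diode [7], an Emden–Fowler equation solvable in Bessel functions [8]. Karasev and Pereskokov [9] used nonlinear analogs of the Airy function at a turning point, together with quantization rules, for other Hartree problems. The main work below is to control the passage through all the nodes, from the edge of the neutral atom to the nucleus, with an error much smaller than the level spacing.

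## 2. RADIAL EQUATIONS, MAIN RESULT AND EXACT IDENTITIES

We use the units of [1]. Let $u=rk(r)$, where $k$ is the main radial function. Let $l=0$ for ansatz **A** (s-states), $l=1$ for ansatz **B** (p-states), and $L=l(l+1)$. The equations are
$$
u''+\Big(P-\frac L{r^2}\Big)u=0,\quad P=\frac1r+\phi-\varepsilon,\quad \phi(r)=-\int_0^\infty\frac{u(t)^2\,dt}{\max(r,t)},\quad \int_0^\infty u^2dr=1. \tag{1}
$$
A *state* is a real solution $u\in H^1_0(0,\infty)$ with $\varepsilon>0$. It is $O(r^{l+1})$ at zero and decays exponentially. If it has $N$ nodes, its principal quantum number is $n=N+l+1$. Its binding energy is $4W$ rydbergs, where
$$
W=\varepsilon+\tfrac12\int_0^\infty\phi'^2r^2dr .
$$

Put $V=P+\varepsilon$, $y=rP$ and $p=-y'$. Neutrality gives
$$
V=\int_r^\infty\Big(\frac1r-\frac1t\Big)u^2dt,\qquad p=\varepsilon+\int_r^\infty\frac{u^2}t\,dt,\qquad y''=\frac{u^2}r,\qquad y(0)=1. \tag{2}
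$$
As in [1], let $\delta=\varepsilon-\phi(0)=p(0)$, so that $0\le 1/r-P\le\delta$. The function $V$ is positive, decreasing and convex. Hence $P$ has a single zero $R$, which we call the radius of the atom. There are no nodes on $[R,\infty)$, and we take $u>0$ there. We number the nodes from the outside: $r_1>r_2>\dots>r_N$.

Let $a(s),b(s)$ solve the Airy equation $A''+sA=0$ with $a(0)=b'(0)=1$ and $a'(0)=b(0)=0$. The first positive zero of $a$ is $s_0=1.98635\ldots$, and $j=\frac23s_0^{3/2}=1.86635\ldots$ is the first positive zero of the Bessel function $J_{-1/3}$.

**Theorem.** *For $l=0,1$, states exist for every $n\ge l+1$. There are constants $\mu$ and $I_\infty>0$, independent of $l$ and defined in (23), such that all states satisfy, as $n\to\infty$,*
$$
W=\frac{j^2}{3\pi^2(n-\mu)^2}+O(n^{-18/5}),\qquad \frac{j^2}{3\pi^2}=0.11764\ldots, \tag{3}
$$
$$
\varepsilon=\Big(\frac{a'(s_0)^4}{I_\infty}\Big)^{2/5}\Big(\frac{2s_0}{3\pi n}\Big)^{14/5}\big(1+O(n^{-3/5})\big),\qquad R=\Big(\frac{3\pi n}{2s_0a'(s_0)}\Big)^2\big(1+O(n^{-3/5})\big). \tag{4}
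$$
*For any s-state and any p-state with the same $n$,*
$$
W^{\bf A}-W^{\bf B}=\frac{\Lambda+o(1)}{n^4},\qquad \Lambda=2\Big(\frac{2s_0}{3\pi}\Big)^4a'(s_0)\,b'(s_0)\approx0.0595. \tag{5}
$$

Below, $C$ and the constants in $O(\cdot)$ do not depend on the state, and $f\asymp g$ means $C^{-1}\le f/g\le C$.

We shall need the functions
$$
H=u'^2+\Big(P-\frac L{r^2}\Big)u^2-\frac{p^2}2,\qquad G=rH-uu'-\frac{yp}2,\qquad F=H+\frac{2G}{3r}.
$$
For any local solution of the differential equations for $u$ and $y$, differentiation gives $H'=-(P-2L/r^2)u^2/r$ and
$$
G'=\tfrac32Pu^2,\qquad \big(G+\tfrac32yp\big)'=-\tfrac32p^2,\qquad F'=\frac{2Lu^2}{r^3}-\frac{2G}{3r^2}. \tag{6}
$$
For a state, $G(0)=-\delta/2$, $G(\infty)=0$ and $F(\infty)=-\varepsilon^2/2$. Thus $\int Pu^2=\delta/3$. The definition of $P$ gives $\int Pu^2=\delta-2W$ as well. We obtain the virial identity (compare [10])
$$
W=\int Pu^2dr=\int\Big(u'^2+\frac{Lu^2}{r^2}\Big)dr=\frac\delta3. \tag{7}
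$$

## 3. EXISTENCE OF NEUTRAL STATES

We first use the fixed point method of [3, 4] with nuclear charge $1<Z\le2$. For a probability density $\varrho$ on $(0,\infty)$, the potential
$$
V_\varrho=\frac Zr-\int\frac{\varrho(t)\,dt}{\max(r,t)}
$$
lies between $(Z-1)/r$ and $Z/r$. The $(N+1)$-th eigenvalue $-\varepsilon$ of the Dirichlet operator $-d^2/dr^2+L/r^2-V_\varrho$ is therefore simple and satisfies $(Z-1)^2\le4n^2\varepsilon\le Z^2$. Its normalized eigenfunction $u$ has $N$ nodes.

These eigenfunctions are bounded in $H^1$ and decay exponentially, uniformly in $\varrho$. Also $|V_\varrho-V_{\varrho'}|\le\|\varrho-\varrho'\|_1/r$. Hence the map $\varrho\mapsto u^2$ is continuous and compact in $L^1$, and Schauder's theorem gives a fixed point.

Let $Z\downarrow1$. Along a subsequence, $\varepsilon\to\varepsilon_*\ge0$ and $u\to u_*$ weakly in $H^1$ and locally uniformly. If $\varepsilon_*>0$, the decay is uniform, $u^2\to u_*^2$ in $L^1$, and $u_*$ is the required state.

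Suppose that $\varepsilon_*=0$. The limiting potential is
$$
V_*=\frac{1-\int u_*^2}r+\int_r^\infty\Big(\frac1r-\frac1t\Big)u_*^2\,dt .
$$
By Sturm's separation theorem and continuous dependence, nonzero solutions of the limiting linear equation have finitely many zeros. This excludes an attractive Coulomb tail, so $\int u_*^2=1$. We may then assume that $f=ru_*>0$ for large $r$.

Since $L\le2$, we have $(f'/r^2)'\le-V_*f/r^2<0$ for large $r$. The function $f'/r^2$ is square integrable at infinity, so it decreases to zero. Therefore $f$ increases, $V_*\ge f^2/(2r^2)$, and
$$
\frac{f'}{r^2}\ge\int_r^\infty\frac{f^3}{2t^4}\,dt\ge\frac{f(r)^3}{6r^3}.
$$
This forces $f$ to blow up at a finite $r$, a contradiction. Existence is proved.

## 4. THE BOUNDARY LAYER AT THE EDGE OF THE ATOM

Put $\lambda=\varepsilon R^2$ and $\Omega=(\varepsilon+2/R^2)^{1/2}$. On $[R,\infty)$, comparison with constant coefficients gives $0<-u'/u\le\Omega$. Inserting $u(r)\ge u(R)e^{-\Omega(r-R)}$ into $V(R)=\varepsilon$, we find
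$$
u(R)^2\le C\varepsilon(\lambda+2),\qquad \varepsilon\le p(R)\le2\varepsilon+u(R)^2. \tag{8}
$$
The last bound uses $\int_{2R}^\infty u^2\le2RV(R)$.

For $r<R$ introduce $\tau=\ln(R/r)$, $f=ru$, $g=ry$ and $\gamma=g+2-L>0$. Then
$$
f_{\tau\tau}+3f_\tau+\gamma f=0,\qquad g_{\tau\tau}+3g_\tau+2g=f^2,\qquad g_\tau+g=r^2p>0 .
$$
Consequently $B=f^2+f_\tau^2/\gamma$ satisfies
$$
B_\tau=-\Big(6+\frac{\gamma_\tau}\gamma\Big)\frac{f_\tau^2}\gamma\le-5(B-f^2)\le0. \tag{9}
$$
We also note that
$$
(e^{3\tau/2}f)_{\tau\tau}=(9/4-\gamma)\,e^{3\tau/2}f. \tag{10}
$$

**Lemma 1.** *As $n\to\infty$, $\lambda\to\infty$ uniformly over all states.*

*Proof.* Assume $\lambda\le\lambda_0$, and let the constants in this proof depend on $\lambda_0$. By (8), at $\tau=0$ we have $g=0$, $g_\tau\le C\lambda$ and $f^2+f_\tau^2\le C\lambda$. The last bound persists up to some fixed $\tau_0>0$. Since $p\ge\varepsilon$, we also have $g(\tau_0)\ge\lambda/C$, so $B(\tau_0)\le C$. By (9), $f$ is bounded for all $\tau$. Hence so is $g$, say $\gamma\le\Gamma$.

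By (10), the zeros $\tau_1<\tau_2<\dots$ of $f$ after $\tau_0$ are at least $\pi/\sqrt\Gamma$ apart. Since $|f_\tau|\le\sqrt{\Gamma B}$, we have $f^2\le B(\tau_i)/4$ during a time $1/(2\sqrt\Gamma)$ after $\tau_i$. By (9), $B$ loses a fixed fraction of its value in that time. Thus $B(\tau_i)\le Ce^{-i/C}$.

Variation of constants in the equation for $g$, started at $\tau_i$, now gives $g\le Ce^{-i/C}$ for $\tau\ge\tau_{2i}$. Once this bound is below $1/4$, equation (10) allows no further zero. So $N$ is bounded. ∎

The small parameter is therefore $\eta=\lambda^{-1/2}$. Put $X=\sqrt\varepsilon(R-r)$, $u=\varepsilon R\,\hat u$ and $y=\varepsilon R\,\hat y$. Then
$$
\hat u''+\Big(\frac{\hat y}{1-\eta X}-\frac{L\eta^2}{(1-\eta X)^2}\Big)\hat u=0,\qquad \hat y''=\frac{\hat u^2}{1-\eta X}. \tag{11}
$$
At $\eta=0$ we obtain the parameter-free *layer problem*
$$
\mathsf U''+\mathsf Y\mathsf U=0,\quad \mathsf Y''=\mathsf U^2,\quad \mathsf Y(0)=0,\qquad \mathsf U\downarrow0,\ \ \mathsf Y\to-1\ \text{ as }X\to-\infty. \tag{12}
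$$

**Lemma 2.** *Problem (12) has a unique solution. It is global, $\mathsf U$ has infinitely many zeros $X_1<X_2<\dots$, and*
$$
\mathsf U'^2+\mathsf Y\mathsf U^2=\tfrac12\mathsf Y'^2,\qquad \mathsf Y'/\mathsf Y^{3/2}\to0\quad(X\to+\infty).
$$
*On every fixed half-line $X\le X_*$,*
$$
|\hat u-\mathsf U|+|\hat u'-\mathsf U'|\le C\eta e^X,\qquad |P/\varepsilon-\mathsf Y|+|\hat y'-\mathsf Y'|\le C\eta .
$$

*Proof.* Let $\Phi[\hat u](X)=\int_{-\infty}^X(X-t)\hat u(t)^2dt$, and consider the Volterra equation
$$
\chi(X)=\chi_0+\int_{-\infty}^X\frac{1-e^{-2(X-t)}}2\,\big(E-\Phi[e^{t}\chi]\big)\chi\,dt. \tag{13}
$$
Solutions of (12), apart from the condition $\mathsf Y(0)=0$, are exactly $\mathsf U=e^X\chi$, $\mathsf Y=\Phi[\mathsf U]-1$ with $E=0$ and $\chi_0>0$. By contraction, (13) has a unique bounded solution near $-\infty$. Changing $\chi_0$ only translates it.

The function $\mathsf Y$ is increasing and convex. Once $\mathsf Y>0$, the quantity $\mathsf U^2+\mathsf U'^2/\mathsf Y$ decreases. So the solution is global, $\mathsf Y\to\infty$, and $\mathsf U$ oscillates. The stated first integral follows by differentiation. It shows that $\mathsf Y'^2/\mathsf Y$ is bounded at $+\infty$, whence $\mathsf Y'/\mathsf Y^{3/2}\to0$.

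Now take a state, and define $R'$ by $V(R')=\varepsilon/2$. Beyond $R'$ we have $-u'/u\ge\sqrt{\varepsilon/2}$. Hence $|V'|=r^{-2}\int_r^\infty u^2$ decays at a rate of at least $\sqrt{2\varepsilon}$, and so $\varepsilon/2\le|V'(R')|/\sqrt{2\varepsilon}$. Convexity of $V$ then gives $R'-R\le(2\varepsilon)^{-1/2}$. Together with (8) and $V(R)=\varepsilon$, this yields
$$
C^{-1}e^{2X}\le\hat u\le Ce^{X/\sqrt2}\qquad(X\le0).
$$

By (2), $V/\varepsilon=\Phi[\hat u]+O(\eta e^X)$ and $\hat y'=\Phi[\hat u]'+O(\eta)$ for $X\le0$. Thus $\hat u''=(1-\Phi[\hat u]+E)\hat u$ with $\int_{-\infty}^0|E|\le C\eta$, and $\chi=e^{-X}\hat u$ solves (13). Evaluating at a fixed, sufficiently negative $X$ shows that $\chi_0\asymp1$.

Gronwall's inequality now places $\chi$ and $\chi'$ within $O(\eta)$ of the solution with $E=0$ and the same $\chi_0$. That solution is a bounded translate of (12). The translation is $O(\eta)$, because $\hat y(0)=0$ and $\mathsf Y'>0$. This proves the estimates for $X\le0$. Continuous dependence in (11) extends them to $X_*$. ∎

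## 5. AVERAGING OVER THE NODES AND THE BOHRIAN SPECTRUM

### Phase variables and the averaged system

For $r<R$ put $v=\sqrt P$ and
$$
u=\sqrt{I/v}\,\sin\theta,\qquad u'=-\sqrt{Iv}\,\cos\theta,\qquad \theta(r_m)=m\pi,
$$
$$
x=\frac1{rv},\qquad \nu=\frac p{rv^3},\qquad s=pI^{-2/3},\qquad z=vI^{-1/3}.
$$
With a dot denoting $-v^{-1}d/dr$, the equations become
$$
\begin{gathered}
\frac{\dot r}r=-x,\qquad \frac{\dot y}y=\nu,\qquad \frac{\dot p}p=\frac x{sz}\sin^2\theta,\\
\frac{\dot I}I=-\frac{x+\nu}2\cos2\theta+Lx^2\sin2\theta,\qquad \dot\theta=1+\frac{x+\nu}4\sin2\theta-Lx^2\sin^2\theta .
\end{gathered} \tag{14}
$$

The *averaged system* has $\dot\theta=1$, $\dot I=0$, and $1/2$ in place of $\sin^2\theta$ in $\dot p$. Since $\nu=xs/z^2$, it reads
$$
\frac{dz}{ds}=s+z^2,\qquad \frac{d\ln r}{ds}=-2z,\qquad \frac{d\theta}{ds}=2rI^{1/3}z^2 .
$$
Its solutions are $z=-A'/A$ and $r=\mathcal RA^2$, with $A=a-cb$. Because $ab'-a'b=1$, its first integrals are $I$ and
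$$
c=\frac{a'+za}{b'+zb},\qquad \mathcal R=r(b'+zb)^2,\qquad K=\mathcal RI^{1/3}.
$$
For small $c$, let $s_c$ be the zero of $A$ near $s_0$, and define
$$
T=2K\int_0^sA'^2,\qquad S=2K\int_s^{s_c}A'^2,\qquad \mathcal Y=KI^{1/3}A'(s_c)^2,\qquad \mathcal P=I^{2/3}s_c. \tag{15}
$$
In the averaged system $\dot T=1$ and $\dot S=-1$, while $\mathcal Y$ and $\mathcal P$ are the values of $y$ and $p$ at $r=0$. We evaluate all these functions of $(r,y,p,I)$ at the nodes of the exact solution. The symbol $\Delta$ denotes the change over a *cell*, from one node to the next one inward.

We use two sets of coordinates.

- The *edge chart* is $(\nu,\sigma,\kappa)$, with $\sigma=s^3$ and $\kappa=z/s^2$. Here $x=\nu\kappa^2\sigma$ and $x/(sz)=\nu\kappa$. We work with small $\nu$, near the compact arc $\{c=0,\ 0\le s\le3/2\}$ in the $(\sigma,\kappa)$ plane. This arc starts at $(0,1/2)$.
- The *core chart* is $(x,s,w)$, with $w=1/z$. Here $\nu=xsw^2$ and $x/(sz)=xw/s$. We work with small $x$, near the compact arc $\{c=0,\ 1/2\le s\le s_0\}$ in the $(s,w)$ plane. This arc ends at $(s_0,0)$.

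System (14) is analytic in each chart, including at $\sigma=0$ and $w=0$.

**Lemma 3.** *Let $\epsilon$ be the value at a node of $\nu$ (edge chart) or $x$ (core chart). The increments $\Delta\ln(r,y,p,I)$ differ from the increments of the averaged system over a phase interval $\pi$ by $\epsilon^3$ times analytic functions of the chart coordinates.*

*Proof.* We use the standard argument for symmetric maps. The chart coordinates are monomials in $r,y,p,I$. So the vector $\mathbf q$ of logarithmic increments obeys
$$
\frac{d\mathbf q}{d\theta}=\epsilon\,\mathcal F(\mathbf q,\epsilon,\theta),\qquad \mathcal F(\mathbf q,-\epsilon,-\theta)=\mathcal F(\mathbf q,\epsilon,\theta),
$$
with $\mathcal F$ analytic and $\pi$-periodic in $\theta$. The period map $\Pi_\epsilon=\mathrm{id}+\epsilon\Pi_1+\epsilon^2\Pi_2+\dots$ therefore satisfies $\Pi_{-\epsilon}\circ\Pi_\epsilon=\mathrm{id}$. This gives $\Pi_2=\frac12(D\Pi_1)\Pi_1$. The averaged flow has the same $\Pi_1$, and hence the same $\Pi_2$. ∎

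We repeatedly use the following consequence of Taylor's formula. An analytic function that is divisible by $\epsilon^3$, and vanishes to a given order in the other coordinates, is bounded by the product of the two factors.

### From the edge to the middle of the atom

The functions $a,\ a'/s^2,\ s^2b,\ b'$ are power series in $\sigma$. Hence $c/s^2$, $\mathcal R/r$ and $\nu T$ are analytic in $(\sigma,\kappa)$, and $\nu T>0$. With $\rho=\sigma+|\kappa-\frac12|$, these series give
$$
\frac c{s^2}=\kappa-\frac12-\frac\sigma{20}+O(\rho^2),\qquad \nu T=\frac45+O(\rho),\qquad \frac{\mathcal R}r=1+O(\sigma). \tag{16}
$$
Lemma 3 gives, with analytic $f_1,f_2,f_3$,
$$
\Delta T=\pi+\nu^2f_1,\qquad \Delta\ln I=\nu^3f_2,\qquad \Delta\ln\mathcal R=\nu^3\sigma f_3. \tag{17}
$$
The factor $\sigma$ occurs because $\mathcal R=r$ is constant when $\sigma=0$. The $f_i$ do not depend on $l$ at $\sigma=0$.

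We need a sharper estimate for $c$. At a node, $F=\frac53p^2(\kappa-\frac12-\frac15\kappa^2\sigma)$. So (16) gives
$$
I^{4/3}c=p^2c/s^2=\tfrac35F+O(p^2\rho^2). \tag{18}
$$
The point $(\sigma,\kappa)=(0,\frac12)$ is invariant under (14), so $\rho$ changes by a bounded factor within a cell. In the cell, $G/r=H-uu'/r-Pp/2$ and $u^2/r^2$ are $O(p^2\rho)$, while $\Delta\ln r=O(\sigma)$. By (6), $\Delta F=O(p^2\rho^2)$. Combining this with (18) and Lemma 3, we obtain
$$
\Delta(I^{4/3}c)=O(p^2\nu^3\rho^2). \tag{19}
$$

The layer (12) is an orbit of (14) with $\sigma=0$ and $\kappa=\frac12$. At its zeros $X_m$ put
$$
\nu_m^0=\mathsf Y'/\mathsf Y^{3/2},\qquad T_m^0=4/(5\nu_m^0),\qquad I_m^0=\mathsf U'^2/\sqrt{\mathsf Y}.
$$
Fix $m_0$ so large that $\nu^0_{m_0}$ is sufficiently small. By Lemma 2, at the node $m_0$,
$$
\nu=\nu^0_{m_0}+O(\eta),\quad \kappa=\tfrac12+O(\eta),\quad \sigma\asymp\eta,\quad I=\varepsilon^{5/2}R^2\big(I^0_{m_0}+O(\eta)\big),\quad \mathcal R=R\big(1+O(\eta)\big). \tag{20}
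$$
Set $h=\eta^{5/3}$. Since $K\asymp rI^{1/3}=1/(\nu\kappa^3s^5)$, we have $K\asymp1/h$ at this node.

Integrating (6) from infinity and using Lemma 2 gives $G=O(\varepsilon^{5/2}R^2e^X)$ outside this node. It then gives $F=O(\varepsilon^2)=O(\eta^2p^2)$ at the node. By (18), $c_{m_0}=O(h^{8/5})$.

Now proceed by induction, as long as $s\le3/2$ and $|c|\le h$. By (17), $T$ grows by about $\pi$ in each cell. Hence $\nu$ stays small, $\nu_m\asymp1/m$, and $\ln I$ and $\ln K$ change by bounded amounts. Therefore
$$
s_m^5\asymp hm,\qquad \sigma_m\asymp\eta m^{3/5},\qquad \rho_m\le C\big(\sigma_m+|c_m|/s_m^2\big)\le C\sigma_m. \tag{21}
$$
Summing (19), we find
$$
|c|\le Ch^{8/5}+C\sum_m(hm)^{8/5}m^{-3}\le Ch^{8/5}. \tag{22}
$$
Thus $|c|\le h$ persists and the orbit stays near the arc. The induction continues until $s$ exceeds $3/2$. Call a node *central* if $1\le s\le3/2$ there, and fix a central node $M$. By (21), $M\asymp1/h$.

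By (16), (17) and (21),
$$
T_{m+1}=T_m+\pi+\psi(T_m)+O(\eta m^{-7/5}),\qquad \psi(T)=O(T^{-2}),\quad \psi'(T)=O(T^{-3}),
$$
where $\psi$ is $\nu^2f_1(\nu,0,\frac12)$ at $\nu=4/(5T)$. The sequence $T_m^0$ obeys the same recurrence without the error term. Likewise $\Delta\ln I^0_m=O(m^{-3})$. Hence the limits
$$
\mu=\lim_{m\to\infty}\Big(m-\frac14-\frac4{5\pi}\frac{\mathsf Y(X_m)^{3/2}}{\mathsf Y'(X_m)}\Big),\qquad I_\infty=\lim_{m\to\infty}\frac{\mathsf U'(X_m)^2}{\sqrt{\mathsf Y(X_m)}}>0 \tag{23}
$$
exist, with errors $O(m^{-1})$ and $O(m^{-2})$, respectively.

The discrete Gronwall inequality gives $T_m=T_m^0+O(\eta)$, so $\nu_m=\nu_m^0(1+O(\sigma_m))$. Summing (17) then yields, for $m_0\le m\le M$,
$$
T_m=T^0_m+O(\eta),\qquad \ln\frac{I_m}{I_M}=\ln\frac{I_m^0}{I_M^0}+O(\eta m^{-7/5}),\qquad \ln\frac{\mathcal R_m}{\mathcal R_M}=O(\eta m^{-7/5}). \tag{24}
$$
In particular,
$$
T_M=\pi\big(M-\tfrac14-\mu\big)+O(\eta),\quad I_M=\varepsilon^{5/2}R^2I_\infty\big(1+O(\eta)\big),\quad \mathcal R_M=R\big(1+O(\eta)\big). \tag{25}
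$$

### From the middle of the atom to the nucleus

Since $A(s_c)=A''(s_c)=0$, we have $s_c-s=w+O(w^3)$ and $A'(s)=A'(s_c)(1+O(w^2))$. Hence
$$
\mathcal Y=y\big(1+O(w^2)\big),\qquad \mathcal P=\Big(p+\frac Iv\Big)\big(1+O(w^2)\big),\qquad S=\frac2x\big(1+O(w^2)\big), \tag{26}
$$
where the correction factors are analytic in $(s,w)$. At a node,
$$
G+\tfrac32yp=y\Big(p+\frac Iv\Big)-\frac{rp^2}2=\mathcal Y\mathcal P\big(1+O(w^2)\big). \tag{27}
$$
By (6), the left side of (27) changes over a cell by $O(rp^2)=O(ypw^2)$. Also $\Delta\ln y=O(w^2)$. Combining these facts with Lemma 3, we get
$$
\begin{gathered}
\Delta\ln\mathcal Y,\ \Delta\ln\mathcal P=O(x^3w^2),\qquad \Delta c,\ \Delta\ln I=O(x^3),\\
\Delta S=-\pi+\psi_l(S)+O(x^2w).
\end{gathered} \tag{28}
$$
Here $\psi_l=O(S^{-2})$ and $\psi_l'=O(S^{-3})$, and $\psi_l$ is the value of $\Delta S+\pi$ at $w=0$.

At $w=0$, system (14) describes the linear equation $u''+(1/r-L/r^2)u=0$, with $S=2\sqrt r$. Its regular solution is $\sqrt r\,J_{2l+1}(2\sqrt r)$. So the large zeros $\xi_i$ of $J_{2l+1}$ satisfy $\xi_{i-1}=\xi_i-\pi+\psi_l(\xi_i)$. We recall McMahon's formula [11]:
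$$
\xi_i=\pi\big(i+l+\tfrac14\big)+O(1/i).
$$

Start at the node $M$, where $S\asymp1/h$, and continue until $S$ first falls below a large constant $S_*$. By (28), the total changes of $c$ and $\ln I$ are $O(S_*^{-2})$. Since $p$ increases inward, $s$ stays above $1/2$, and the orbit remains in the core chart.

Next, $xw=I^{1/3}/y$ changes only by a bounded factor, so $w\asymp hS$. The total changes of $\ln\mathcal Y$ and $\ln\mathcal P$ are therefore $O(h^2\ln\frac1h)$. At the final node $r_*$ we have $x\asymp1$ and $w\asymp h$. In the variables of Section 4 this means
$$
g\asymp1,\qquad r_*^2p\asymp h^2,\qquad B\le Ch^3 .
$$

We now use regularity at the origin. By (9), $u^2\le Ch^3/r^2$ for $r\le r_*$. Integrating $y''=u^2/r$ twice gives $g\le Cr/r_*+Ch^3$. Thus $g\le1/4$ for $r\le r_*/C$. In that region, (10) and regularity show that $|u|/\sqrt r$ increases with $r$. Hence $u^2\le Ch^3r/r_*^3$ on $(0,r_*]$.

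It follows that $p=p(r_*)(1+O(h))$ on $[0,r_*]$. So $y(r_*)=1+O(h^2)$, $r_*\asymp1$ and $\delta\asymp h^2$. By (6), $G+\frac32yp=\delta(1+O(h^2))$ at $r_*$. Using (26) and (27) and returning to $M$, we obtain
$$
\mathcal Y_M=1+O\big(h^2\ln\tfrac1h\big),\qquad \mathcal P_M=\delta\big(1+O(h^2\ln\tfrac1h)\big). \tag{29}
$$

Number the nodes from the inside by $i=N+1-m$. Since $P=1/r+O(h^2)$, continuous dependence of the regular solution gives $S=\xi_i+O(h^2)$ at $r_*$. The last recurrence in (28) has error $O(h/i)$. The discrete Gronwall inequality then gives, at all nodes from $r_*$ to $r_M$,
$$
S=\xi_i+O\big(h\ln\tfrac1h\big)=\pi\big(i+l+\tfrac14\big)+O(\eta+1/i). \tag{30}
$$

### The quantization rule

Adding (25) and (30) at the node $M$ gives
$$
T_M+S_M=\pi(n-\mu)+O(\eta),
$$
so $h\asymp1/n$. The identity $(sa'^2+s^2a^2+2aa')'=3a'^2$ gives $\int_0^{s_0}a'^2=\frac13s_0a'(s_0)^2$. Therefore (15), (22) and (29) imply
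$$
T_M+S_M=\tfrac23s_0^{3/2}\,\mathcal Y_M\mathcal P_M^{-1/2}\big(1+O(h^{8/5})\big)=\frac j{\sqrt\delta}\big(1+O(h^{8/5})\big).
$$
Comparing the two expressions and using (7) proves (3). The same relations give
$$
I_M^{1/3}=\frac{2s_0}{3\pi(n-\mu)}\big(1+O(h^{8/5})\big),\qquad \mathcal R_M=\frac{1+O(h^{8/5})}{I_M^{2/3}a'(s_0)^2}. \tag{31}
$$
Together with (25), this proves (4).

## 6. SPLITTING OF THE s- AND p-LEVELS

The splitting (5) is smaller than the error in (3), so it needs a separate argument. Take an s-state and a p-state with the same $n$, labelled $0$ and $1$, and put $D=P_0-P_1$. From now on $h=1/n$ and $\eta=n^{-3/5}$, which are comparable to the earlier parameters.

### An exact formula

Integrating $(y_0y_1'-y_1y_0')'=P_0u_1^2-P_1u_0^2$ and using (7), we get
$$
W_0-W_1=-\tfrac12\int D(u_0^2+u_1^2)\,dr .
$$
Apply the Coulomb ladder operator [12] to $u_0$, and set $\tilde u=u_0'-u_0/r+u_0/2$. Direct substitution gives $\tilde u''+(P_0-2/r^2)\tilde u=-\phi_0'u_0$. Integrating the derivative of the Wronskian of $\tilde u$ and $u_1$ gives $\int(D\tilde u+\phi_0'u_0)u_1=0$. Eliminating $\int Du_0u_1$ between the two relations, we obtain
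$$
W_0-W_1=2\int\phi_0'u_0u_1+2\int D\Big(u_0'-\frac{u_0}r\Big)u_1-\frac12\int D(u_0-u_1)^2. \tag{32}
$$

**Lemma 4.** *The last two integrals in (32) are $O(h^{22/5})$, and $\int(u_0-u_1)^2dr/r=O(h^3)$.*

*Proof.* Write $[\,\cdot\,]$ for the difference between the two states at nodes with the same outer index $m$. At central nodes $2K\int_0^sa'^2=\pi m+O(1)$, so by (31) the states have a common central index $M$. There $[\ln I]$, $[\ln\mathcal R]$ and $[c]$ are $O(h^{8/5})$.

On a cell, rescale
$$
r=r_m-t/v_m,\qquad u=\sqrt{I_m/v_m}\;\bar u,\qquad y=y_m(1+\nu_m\bar y).
$$
The initial data for $\bar u,\bar y$ are the same for both states. The equations depend smoothly on $x,\ \nu,\ \kappa\nu$ and $Lx^2$. Suppose that $[\ln(r,v,p,I)]$, $v[r]$ and $x^2$ are all $O(\epsilon)$. Then throughout the cell,
$$
|u_0-u_1|\le C\epsilon\sqrt{I/v},\qquad |y_0-y_1|\le C\big(|[y]|+\epsilon\,y\nu\big). \tag{33}
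$$

*The cells $m_0\le m\le M$.* By (22) and (24), the quantities $[\ln T]$, $[\ln I]$, $[\ln\mathcal R]$ and $c/s^2$ are $O(\eta/m)$. Since $T/2K=(1+O(c/s^2))\int_0^sa'^2$, the same bound holds for $[\ln s]$ and $[\kappa]$. It therefore holds for $[\ln(r,y,v,p,\nu)]$.

Inserting this into (17) gives $[\Delta\ln\mathcal R]=O(\sigma^2m^{-3})$. Summing from $m$ to $M$, we get $[\ln\mathcal R]=O(\eta\sigma/m)$. By (16) and analyticity, $[\ln r]=O(\eta\sigma/m)=O(\eta x)$. So (33) holds with $\epsilon=\eta$. Since $y\asymp(hm)^{4/5}$, it gives $|y_0-y_1|\le Ch^{7/5}$.

*The region outside the node $m_0$.* We have $[\ln\varepsilon],[\ln R]=O(\eta)$ and $[r_{m_0}]=O(\eta/\sqrt\varepsilon)$. So the two layer coordinates $X$ differ by $O(\eta(1+|X|))$, and Lemma 2 applies to both states. Combining it with the preceding case, we obtain
$$
|D|\le Ch^{17/5}\quad(r\ge r_M),\qquad \int_{r_M}^\infty(u_0-u_1)^2dr\le Ch^{6/5}.
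$$
Moreover, $r_M\asymp h^{-2}$ and $\|u_0'-u_0/r\|_2^2=\|u_0'\|_2^2=W_0=O(h^2)$. The contributions of $r\ge r_M$ therefore satisfy the asserted bounds.

*The cells $m\ge M$.* Put $i=n-m$ and $\epsilon=\eta+1/i$, with $i$ larger than a fixed constant. By (30), $[S]=O(\epsilon)$. By (28) and (29), $[\ln I],[c]=O(\epsilon/i)$ and $[\ln\mathcal Y]=O(h^{8/5})$. Then (15) gives $[\ln K],[\ln w]=O(\epsilon/i)$, and hence $[\ln(r,v,p)]=O(\epsilon/i)$.

Here $r\asymp i^2$, $v\asymp1/i$, $w\asymp hi$ and $I\asymp h^3$. Thus (33) applies. By (26), $[y]=O(h^{8/5}+w^2\epsilon/i)=O(h^{8/5})$. So on the cell, whose length is of order $i$,
$$
|D|\le Ch^{8/5}i^{-2},\qquad (u_0-u_1)^2\le C\epsilon^2h^3i,\qquad |u_0'-u_0/r|\,|u_1|\le Ch^3 .
$$
Sum over $i\le C/h$, using $\sum\epsilon^2\le C$. The contribution to $\int(u_0-u_1)^2/r$ is $O(h^3)$. The contributions to the other two integrals are $O(h^{23/5}\ln\frac1h)$.

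*The remaining bounded interval next to the origin.* Here $|D|\le Ch^2$. By regularity, $|u_l|\le Ch^{3/2}r$ and $|u_0'|\le Ch^{3/2}$. The contributions are $O(h^3)$ and $O(h^5)$, respectively. ∎

### The leading term

We have $0\le r\phi_0'=r^{-1}\int_0^ru_0^2\le\delta$ and $\int u_0^2/r\le\delta$. By Lemma 4 and the Cauchy–Schwarz inequality, replacing $u_1$ by $u_0$ in the first term of (32) costs $O(h^{9/2})$. Since $dp=-u^2dr/r$, we obtain, with all quantities referring to the s-state,
$$
W_0-W_1=2\int_\varepsilon^\delta r\phi'\,dp+O(n^{-22/5}),\qquad r\phi'=\frac1r-P-p .
$$

Put $p=I_M^{2/3}t$. For fixed $t\in(0,s_0)$, Section 5 shows that
$$
I/I_M\to1,\qquad r/\mathcal R_M\to a(t)^2,\qquad z\to-a'(t)/a(t).
$$
By (31) and bounded convergence,
$$
I_M^{-4/3}\int_\varepsilon^\delta r\phi'\,dp\ \longrightarrow\ \int_0^{s_0}\Big(\frac{a'(s_0)^2-a'^2}{a^2}-t\Big)dt=\Big[\frac{a'(s_0)^2\,b+a'}a\Big]_0^{s_0}=a'(s_0)b'(s_0).
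$$
The last step is l'Hôpital's rule, using $a'(s_0)b(s_0)=-1$ and $a''(s_0)=0$. With (31), this proves (5) and completes the proof of the theorem. The decimal value of $\Lambda$ follows from the Taylor series, which give $a'(s_0)\approx-1.0976$ and $b'(s_0)\approx-0.8588$.

## 7. DISCUSSION OF RESULTS

The Bohrian law observed in [1] is asymptotically exact, and its constant is the same for both classes of states. The effective Rydberg constant is
$$
\frac{4j^2}{3\pi^2}=0.47057\ldots
$$
times the usual one. This replaces the estimate $0.48$ of [1]. It also shows that the trial-function value $n^2W_n\approx0.1234$ is about 5% above the true limit.

The quantum defect $\mu$ is also common to s- and p-states, and it is determined by the layer (12) alone. The same layer fixes the frequency. Unlike the binding energy, $\varepsilon$ does not follow a Bohrian law, but decreases as $n^{-14/5}$.

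The s–p splitting decreases as $n^{-4}$, and for large $n$ the s-level is the more strongly bound. The physical Lamb shift decreases as $n^{-3}$ and has the opposite sign. No rescaling of the energy unit can remove this discrepancy.

Because $W=\delta/3$, the theorem can be compared with the values of $\delta$ tabulated in [1]. At $n=11$ they give $n^2W\approx0.1185$ and $0.1180$ for the two classes, against the limit $0.1176$. They give $n^4(W^{\bf A}-W^{\bf B})\approx0.06$, in agreement with (5). The s-state entry suggests $\mu\approx0.04$. None of these tabulated values is used in the proof.

The constants $\mu$ and $I_\infty$ are defined by the convergent limits (23); we have no closed form for them. We have not proved that the state with given $n$ and $l$ is unique, but the theorem holds for every such state. All results concern the nonrelativistic system (1), whose spectrum was the subject of [1].
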